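\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{times,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pri}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\chl}{\chi_{\mathrm{lin}}}
\newcommand{\chm}{\chi_{\mathrm{ml}}}
\newcommand{\chs}{\chi_{\mathrm{sk}}}
\newcommand{\halt}{\mathrm{halt}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Characteristic Sets of Skew-Linear and Multilinear Matroids}
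\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sets of characteristics in which a matroid can be multilinear or skew-linear. Using a von Staudt construction which encodes any system of noncommutative polynomial equations in a single matroid, we show:
\begin{itemize}
\item The multilinear characteristic sets are exactly the recursively enumerable sets which are cofinite if they contain $0$.
\item The skew-linear characteristic sets are exactly the co-recursively enumerable sets which contain $0$ if they are infinite.
\item These two sets and the linear characteristic set can be prescribed simultaneously, subject only to the obvious inclusions.
\end{itemize}
The first result answers a question of K\"uhne, Pendavingh, and Yashfe.
\end{abstract}

\maketitle

\section{Introduction}

A characteristic set records the characteristics in which a matroid has a representation of a given kind. For representations over fields, the possible sets have been known since the early 1980s. We classify them for the two generalizations compared by K\"uhne, Pendavingh, and Yashfe in \cite{KPY23}: skew-linear representations, by vectors over a division ring, and multilinear representations, by subspaces of a common dimension over a field. Precise definitions are given in Section~\ref{sec:prelim}.

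\subsection{Results}
Let $\Pri$ be the set of primes and $\Pri_0=\Pri\cup\{0\}$. We write $\chl(M)$, $\chm(M)$, and $\chs(M)$ for the linear, multilinear, and skew-linear characteristic sets of a matroid $M$.

\begin{theorem}\label{thm:main}
Let $L,S,T\subseteq\Pri_0$. There is a matroid $M$ with
\[\chl(M)=L,\qquad \chm(M)=S,\qquad \chs(M)=T\]
if and only if the following conditions hold.
\begin{enumerate}[(a)]
\item Either $L$ is finite and $0\notin L$, or $L$ is cofinite and $0\in L$.
\item $S$ is recursively enumerable, and it is cofinite if $0\in S$.
\item $\Pri_0\setminus T$ is recursively enumerable, and $0\in T$ if $T$ is infinite.
\item $L\subseteq S\cap T$.
\end{enumerate}
The matroid can be taken to be simple of rank $3$.
\end{theorem}

The necessity of these conditions is essentially known, and the content of the theorem is their sufficiency. It extends each of the three main results of \cite{KPY23}:
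\begin{enumerate}
\item That paper shows that skew-linearity is undecidable when the matroid is the input. By Theorem~\ref{thm:main} there is one \emph{fixed} matroid for which skew-linearity and multilinearity are both undecidable when the characteristic is the input.
\item It gives a matroid with $\chm=\Pri$, and leaves open whether $\chm$ can be infinite with infinite complement \cite[Section~5]{KPY23}. In fact every recursively enumerable set of primes occurs.
\item It gives a skew-linear matroid which is not multilinear; an example in the other direction is in \cite{PvZ13}. These are the cases $S=\emptyset\ne T$ and $T=\emptyset\neq S$. Theorem~\ref{thm:main} shows that there is no relation at all between the two sets.
\end{enumerate}

The proof rests on three constructions:
\begin{enumerate}
\item Every system of polynomial equations in noncommuting variables has the same three characteristic sets as some matroid (Theorem~\ref{thm:VS}).
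\item A system together with one inequality $e\ne0$ can simulate a counter machine which reads the characteristic as its input (Lemma~\ref{lem:machine}).
\item The inequality can be traded for equations in two ways. One yields solutions in matrices when the machine halts (Lemma~\ref{lem:flat}). The other yields solutions in division rings when it does not (Lemma~\ref{lem:sharp}).
\end{enumerate}

\subsection{Related work}
Condition (a) characterizes linear characteristic sets, by work of Rado, V\'amos, Reid, and Kahn; see \cite{Kah82} and \cite[Section~6.8]{Oxl11}. Evans and Hrushovski \cite[Section~3.4]{EH91} found skew-linear characteristic sets which are neither finite nor cofinite, realized the set $\{0\}$, and showed that an infinite such set contains $0$. The second half of (b) is proved in \cite{KPY23}, and the enumerability argument for (c) appears in \cite{BGI25}. Multilinearity was shown to be undecidable in \cite{KY22}.

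The closest analogue of Theorem~\ref{thm:main} is due to Cartwright and Varghese \cite{CV24}. They classify pairs of linear and algebraic characteristic sets when both are finite or cofinite.

\subsection{Origins of the methods}
Theorem~\ref{thm:VS} is a noncommutative relative of Mn\"ev's universality theorem \cite{Mne88}, in the form due to Lafforgue (see \cite{LV13}), and like those results it uses auxiliary points in general position. A single matroid is attached to a system whose variables take distinct values in \cite[Lemma~3.4.1]{EH91}. For specific systems, \cite{CV24} makes the values distinct by using monic polynomials. The scrambling construction of \cite{KY26} serves a similar purpose for group presentations.

The simulation of counter machines in algebraic structures is classical, with applications to finite semigroups and groups by Gurevich and Slobodskoi; see the survey \cite{Sap15}. Lemma~\ref{lem:flat} uses a matrix which is similar to its square up to an error of rank one, together with a parity projection. The same mechanism appears in Sun's work on linear rank cones \cite[Lemmas~1 and~3]{Sun26}. Lemma~\ref{lem:sharp} adapts Mihailova's use of a product of two free groups \cite{Mih58}. It takes the place of Macintyre's theorem on the word problem for division rings \cite{Mac73}, on which \cite{KPY23} relies.

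\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes definitions and proves the necessity of (a)--(d). Section~\ref{sec:VS} passes from equations to matroids, and Section~\ref{sec:machines} from machines to equations. Sections~\ref{sec:ml} and~\ref{sec:sk} treat the multilinear and skew-linear sets separately. Section~\ref{sec:proof} combines them and lists some consequences.

\section{Representations and characteristic sets}\label{sec:prelim}

Rings are associative and unital, and vector spaces over division rings are right vector spaces. We write $\F_p$ for the prime field of characteristic $p\in\Pri_0$, so that $\F_0=\mathbb{Q}$.

\begin{defn}
Let $D$ be a division ring and $c\geq1$. A \emph{representation of order $c$} over $D$ of a matroid $M$ on $E$ is a family $(V_x)_{x\in E}$ of subspaces of a $D$-vector space such that
\[\dim\sum_{x\in X}V_x=c\cdot\rk_M(X)\qquad\text{for all }X\subseteq E.\]
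It is \emph{multilinear} if $D$ is commutative, \emph{skew-linear} if $c=1$, and \emph{linear} if both hold. The sets $\chm(M)$, $\chs(M)$, and $\chl(M)$ consist of the characteristics in which $M$ has a representation of the respective kind.
\end{defn}

A \emph{system} is a finite set of polynomial equations with integer coefficients in noncommuting variables. For a system $\PP$ we define $\chm(\PP)$, $\chs(\PP)$, and $\chl(\PP)$ in the same way, with solutions in $M_c(D)$ in place of representations of order $c$ over $D$. For both matroids and systems we put $\chi=(\chl,\chm,\chs)$.

\begin{lemm}\label{lem:necessary}
For every matroid $M$, the triple $(L,S,T)=\chi(M)$ satisfies (a)--(d).
\end{lemm}
\begin{proof}
Condition (d) is immediate. The existence of a representation of order $c$ over $D$ is expressed by a first-order sentence $\varphi_c$ in the language of rings, computable from $c$, and is preserved by field extensions.

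The theory of algebraically closed fields of characteristic $p$ is complete and decidable, uniformly in $p$. A sentence holds in such fields for $p=0$ if and only if it holds for all large $p$ \cite[Section~2.2]{Mar02}. Applying this to $\varphi_1$ and its negation gives (a). Applying it to all the $\varphi_c$ gives (b).

By the completeness theorem, $p\notin T$ if and only if $\neg\varphi_1$ is provable from the axioms for division rings of characteristic $p$. This is a recursively enumerable condition on $p$. If $T$ is infinite, then $0\in T$ by compactness.
\end{proof}

\subsection{Laurent series}
For a nonzero ring $A$, let $A((t^{-1}))$ be the ring of series $\sum_{i\le d}a_it^i$ in a central variable $t$. We call a nonzero series or polynomial \emph{monic} if the coefficient of its highest power of $t$ is $1$ or $-1$. Monic series are units, and their degrees add under multiplication.

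If $D$ is a division ring then so is $D((t^{-1}))$. It has the same characteristic as $D$, and it is commutative if $D$ is. Moreover $M_c(D)((t^{-1}))=M_c(D((t^{-1})))$.

\section{A von Staudt construction with a single matroid}\label{sec:VS}

\begin{theorem}\label{thm:VS}
From a system $\PP$ one can compute a simple matroid $M_\PP$ of rank $3$ with the following properties, for every division ring $D$ and every $c\ge1$.
\begin{enumerate}[(i)]
\item If $M_\PP$ has a representation of order $c$ over $D$, then $\PP$ has a solution in $M_c(D)$.
\item If $\PP$ has a solution in $M_c(D)$, then $M_\PP$ has a representation of order $c$ over $D((t^{-1}))$.
\end{enumerate}
In particular, $\chi(M_\PP)=\chi(\PP)$.
\end{theorem}

The construction in \cite{KPY23} produces a finite family of matroids, and a matrix solution need not give a representation of any of them. The obstruction is that certain sums of subspaces may have dimension not divisible by $c$. We remove it in two steps. First we rewrite $\PP$ so that any two variables can be made to differ by a unit. Then we choose a configuration in which nothing more than this is needed.

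\subsection{Separating the variables}
Following \cite{KPY23}, we call equations of the forms $x+y=z$ and $xy=z$ \emph{atomic}.

\begin{lemm}\label{lem:atomic}
From $\PP$ one can compute a nonempty system $\PP'$ of atomic equations, each in three distinct variables, such that for every nonzero ring $A$:
\begin{enumerate}[(i)]
\item If $\PP'$ has a solution in units of $A$, then $\PP$ has a solution in $A$.
\item If $\PP$ has a solution in $A$, then $\PP'$ has a solution in $A[t]$ in which every value is monic of positive degree, and the values of any two distinct variables have monic difference.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $X_1,\dots,X_n$ be the variables of $\PP$. Write each equation as $f=0$ and substitute $X_i=U_i-U_0^{i+1}$, where $U_0,\dots,U_n$ are new variables. Expand each nonzero $f$ as a sum of signed words in the $U_i$, allowing repeated and empty words. List the terms of all equations, one equation after another, as $\epsilon_1w_1,\dots,\epsilon_rw_r$ with $\epsilon_m=\pm1$. Let $J$ be the set of positions at which an equation ends. The substituted system is equivalent to
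\begin{equation}\label{eq:partial}
\sum_{l\le m}\epsilon_lw_l=0\qquad(m\in J).
\end{equation}

Write $w_m=u_{m,1}\cdots u_{m,\lambda_m}$ with letters $u_{m,j}\in\{U_0,\dots,U_n\}$. The variables of $\PP'$ are $U_0,\dots,U_n,\tau,\pi_0,\alpha_0$, together with $\sigma_m,\pi_m,\alpha_m,\beta_m$ and $\pi_{m,j}$ for $1\le m\le r$ and $1\le j\le\lambda_m$. We use $\pi_{m,0}$ as another name for $\pi_m$. The equations are $\pi_0\tau=\alpha_0$, the equations
\begin{equation}\label{eq:chain}
\sigma_m\pi_{m-1}=\pi_m,\quad \pi_{m,j-1}u_{m,j}=\pi_{m,j},\quad \sigma_m\alpha_{m-1}=\beta_m,\quad \beta_m+\epsilon_m\pi_{m,\lambda_m}=\alpha_m
\end{equation}
for all $m$ and $j$, and
\begin{equation}\label{eq:check}
\pi_m\tau=\alpha_m\qquad(m\in J).
\end{equation}
When $\epsilon_m=-1$, the last equation of \eqref{eq:chain} is written as $\alpha_m+\pi_{m,\lambda_m}=\beta_m$.

By induction on $m$, the equations $\pi_0\tau=\alpha_0$ and \eqref{eq:chain} give
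\begin{equation}\label{eq:alpha}
\alpha_m=\pi_m\Big(\tau+\sum_{l\le m}\epsilon_lw_l\Big),\qquad \beta_m=\pi_m\Big(\tau+\sum_{l<m}\epsilon_lw_l\Big).
\end{equation}
If the $\pi_m$ are units, \eqref{eq:check} is therefore equivalent to \eqref{eq:partial}. This proves (i).

For (ii), let $(x_i)$ solve $\PP$. Put $U_0=t$ and $U_i=x_i+t^{i+1}$, so that \eqref{eq:partial} holds. Choose an integer $\theta$ larger than $n+1$ and than the degrees of all the $w_m$. Put
\[\tau=t^\theta,\qquad \pi_m=t^{2\theta\cdot3^m},\qquad \sigma_m=t^{2\theta\cdot2\cdot3^{m-1}},\]
and define the remaining values by $\pi_0\tau=\alpha_0$ and \eqref{eq:chain}. By \eqref{eq:alpha} this solves $\PP'$, and all values are monic of positive degree.

Now compare degrees. Those of $U_0,\dots,U_n,\tau$ are distinct and less than $2\theta$. Those of the $\sigma_m$ are distinct positive even multiples of $2\theta$. For fixed $m$, the degrees of $\pi_{m,0},\dots,\pi_{m,\lambda_m}$ increase strictly from $2\theta\cdot 3^m$ and remain below $2\theta\cdot3^m+\theta$, which is the degree of $\alpha_m$ and $\beta_m$. Hence the only pairs of equal degree are the pairs $\alpha_m,\beta_m$, and $\alpha_m-\beta_m=\pm\pi_{m,\lambda_m}$ is monic. Monic polynomials of different degrees also have monic difference.
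\end{proof}

\subsection{The construction}
The variables of $\PP'$ will be points on the line at infinity, and each equation will be witnessed by its own quadrangle in the affine plane.

Let $\ell$ consist of the variables of $\PP'$ and three more symbols $0,1,\infty$. We call the elements of $\ell$ \emph{slopes}. For each equation of $\PP'$ take four new elements $P_1,\dots,P_4$, called the \emph{vertices} of its \emph{quadrangle}. Assign a slope $s_{ij}$ to each pair $P_i,P_j$ by the following table.
\[
\begin{array}{c|cccccc}
 & s_{12}&s_{34}&s_{13}&s_{14}&s_{23}&s_{24}\\\hline
xy=z&0&\infty&y&z&1&x\\
x+y=z&\infty&\infty&0&y&x&z
\end{array}
\]
Since $x,y,z$ are distinct, two pairs with a common vertex have different slopes. Thus any two of the sets $\ell$ and $\{P_i,P_j,s_{ij}\}$, taken over all quadrangles, share at most one element. These sets are therefore the lines with more than two points of a simple rank $3$ matroid on the slopes and vertices \cite[Section~1.5]{Oxl11}. This matroid is $M_\PP$.

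In both proofs below, $[a:b:d]$ denotes the column span of the $3c\times c$ matrix with $c\times c$ blocks $a,b,d$, and $1$ denotes the identity block.

\begin{proof}[Proof of Theorem~\ref{thm:VS}(i)]
The subspaces of the representation span a space of dimension $3c$. The slopes span $V_\ell=V_0\oplus V_\infty$, in which $V_1$ is the graph of an isomorphism $V_0\to V_\infty$. So we can choose coordinates with
\[V_0=[0:1:0],\qquad V_1=[0:1:1],\qquad V_\infty=[0:0:1].\]
For a variable $x$, the space $V_x\subseteq V_\ell$ is complementary to both $V_\infty$ and $V_0$. Hence $V_x=[0:1:\bar x]$ with $\bar x$ invertible. Put $\bar0=0$ and $\bar1=1$.

Fix a quadrangle. Each $V_{P_i}$ is complementary to $V_\ell$, so $V_{P_i}=[1:\xi_i:\eta_i]$. The space $(V_{P_i}+V_{P_j})\cap V_\ell=[0:\xi_j-\xi_i:\eta_j-\eta_i]$ has dimension $c$ and contains $V_{s_{ij}}$, so the two are equal. Thus $\xi_i=\xi_j$ if $s_{ij}=\infty$. Otherwise $\xi_j-\xi_i$ is invertible and $\eta_j-\eta_i=\bar s_{ij}(\xi_j-\xi_i)$. In particular $d=\xi_3-\xi_1$ is invertible.

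For an equation $xy=z$ we have $\eta_1=\eta_2$ and $\xi_3=\xi_4$. With $d'=\xi_3-\xi_2$ we get
\[\bar yd=\eta_3-\eta_1=\eta_3-\eta_2=d',\qquad \bar zd=\eta_4-\eta_1=\eta_4-\eta_2=\bar xd',\]
so $\bar z=\bar x\bar y$. For an equation $x+y=z$ we have $\xi_1=\xi_2$, $\xi_3=\xi_4$, and $\eta_1=\eta_3$. Then
\[\bar zd=\eta_4-\eta_2=(\eta_3-\eta_2)+(\eta_4-\eta_1)=(\bar x+\bar y)d,\]
so $\bar z=\bar x+\bar y$. Thus $\PP'$ has a solution in units of $M_c(D)$, and Lemma~\ref{lem:atomic}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:VS}(ii)]
Let $A=M_c(D)$, and let $x\mapsto\bar x\in A[t]$ be the solution given by Lemma~\ref{lem:atomic}(ii). Put $\bar0=0$ and $\bar1=1$, and choose $K$ larger than the degrees of all values. Represent $\infty$ by $[0:0:1]$ and every other slope $s$ by $[0:1:\bar s]$. Since $\bar s-\bar s'$ is a unit of $A((t^{-1}))$ for $s\neq s'$, any two slopes span the same space $V_\ell$ of dimension $2c$.

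Number the equations of $\PP'$ by $g=1,2,\dots$. Represent the vertices of the $g$-th quadrangle by $[1:t^{gK}+\xi_i:t^{2gK}+\eta_i]$, where the pairs $(\xi_i,\eta_i)$ for $i=1,\dots,4$ are
\begin{align*}
&(-1,0),\ (-\bar y,0),\ (0,\bar y),\ (0,\bar z)&&\text{for } xy=z,\\
&(0,0),\ (0,-\bar x),\ (1,0),\ (1,\bar y)&&\text{for } x+y=z.
\end{align*}
The difference of the $i$-th and $j$-th pairs is $(0,d)$ if $s_{ij}=\infty$, and $(d,\bar s_{ij}d)$ otherwise. Up to sign, $d$ is one of $1$, $\bar x$, $\bar y$, $\bar y-1$, $\bar z-\bar y$, so it is a unit. Hence
\begin{equation}\label{eq:side}
V_{P_i}+V_{P_j}=V_{P_i}\oplus V_{s_{ij}}.
\end{equation}
Thus each line in the definition of $M_\PP$ spans a space of dimension $2c$. It remains to show that every basis of $M_\PP$ spans a space of dimension $3c$; the dimensions for pairs then follow, because each pair lies in a basis. There are four kinds of bases.

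\emph{1. One vertex and two slopes.} The slopes span $V_\ell$, and the vertex is a complement to it.

\emph{2. Vertices of two quadrangles $g<h$, and a slope $s$.} Subtracting the first block column from the second gives $[0:\xi:\eta]$, with $\xi$ and $\eta$ monic of degrees $hK$ and $2hK$. If $s=\infty$ we need $\xi$ to be a unit, which it is. Otherwise we need $\eta-\bar s\xi$ to be a unit. It is monic, since $\deg(\bar s\xi)<(h+1)K\le 2hK$.

\emph{3. Vertices of three quadrangles $f<g<h$.} Subtracting the first block column from the others gives $[0:\xi:\eta]$ and $[0:\xi':\eta']$, with $\xi,\eta,\xi',\eta'$ monic of degrees $gK,2gK,hK,2hK$. We need $\eta'-\eta\xi^{-1}\xi'$ to be a unit. It is monic, since its second term has degree $(g+h)K<2hK$.

\emph{4. Two vertices $P_i,P_j$ of one quadrangle, and an element $Z\ne s_{ij}$.} By \eqref{eq:side} we may replace $P_j$ by $s_{ij}$. If $Z$ is a slope we are in case 1, and if it is a vertex of another quadrangle we are in case 2. If $Z=P_k$ lies in the same quadrangle, we also replace it by $s_{ik}\neq s_{ij}$ and are in case 1.
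\end{proof}

\section{Counter machines which read the characteristic}\label{sec:machines}

\subsection{The machines}
A \emph{machine} $\CC$ has $k\geq1$ counters with values in $\N=\{0,1,\dots\}$ and finitely many states, among them $q_0$ and $q_\halt$. Each state $q\ne q_\halt$ carries one instruction of the following kinds.
\begin{itemize}
\item $\mathsf{inc}(j,q')$: add $1$ to counter $j$ and go to $q'$.
\item $\mathsf{dec}(j,q',q'')$: if counter $j$ is $0$ go to $q'$; otherwise subtract $1$ from it and go to $q''$.
\item $\mathsf{test}(q',q'')$: if counter $1$ is divisible by $p$ go to $q'$; otherwise go to $q''$.
\end{itemize}
Here $p\in\Pri_0$ is a parameter, and only $0$ is divisible by $0$. The \emph{run in characteristic $p$} is the sequence of configurations $(q,n)$, with $n\in\N^k$, obtained by following the instructions from $(q_0,0)$. It \emph{halts} if it reaches $q_\halt$. Let $H(\CC)$ be the set of $p\in\Pri_0$ for which it halts.

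We always assume that \emph{the counter values in a run which does not halt are unbounded}. This can be arranged without changing $H(\CC)$, by incrementing an extra counter after each instruction.

\begin{lemm}\label{lem:minsky}
Every recursively enumerable $W\subseteq\Pri$ equals $H(\CC)$ for some machine $\CC$.
\end{lemm}
\begin{proof}
There is a machine using only $\mathsf{inc}$ and $\mathsf{dec}$ which, started with $n$ in counter $1$ and $0$ in the others, halts if and only if $n\in W$ \cite[Chapter~11]{Min67}. Precede it by a loop which increments counter $1$ and then exits if that counter is divisible by $p$. For a prime $p$ the loop exits with the value $p$. For $p=0$ it never exits.
\end{proof}

\subsection{The equations of a machine}
The system $\RR_\CC$ has variables $e,g,h$, variables $x_j,y_j$ for each counter $j$, and a variable $E_q$ for each state $q$. Its first equations say that $x_i,y_i$ commute with $x_j,y_j$ whenever $i\ne j$, and that
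\[hx_1=x_1(h+1),\quad hx_j=x_jh\ \ (j>1),\qquad he=0,\quad y_je=0\ \ (\text{all } j),\quad E_{q_0}e=e.\]
In addition, the instruction at each state $q$ contributes two equations:
\[
\begin{array}{lll}
\mathsf{inc}(j,q'):& y_jx_jE_q=E_q,&(1-E_{q'})x_jE_q=0,\\[2pt]
\mathsf{dec}(j,q',q''):&(1-E_{q'})(1-x_jy_j)E_q=0,\quad&(1-E_{q''})y_jE_q=0,\\[2pt]
\mathsf{test}(q',q''):&(1-E_{q'})(1-gh)E_q=0,&(1-E_{q''})hE_q=0.
\end{array}
\]

\begin{lemm}\label{lem:machine}
Let $\F$ be a field of characteristic $p$.
\begin{enumerate}[(i)]
\item Suppose $\RR_\CC$ has a solution with $e\ne0$ in $\End(U)$, for an $\F$-vector space $U$. If $p\in H(\CC)$ then $E_{q_\halt}\ne0$. If $p\notin H(\CC)$ then $U$ is infinite-dimensional.
\item Such a solution exists. If $p\in H(\CC)$ it can be chosen with $U$ finite-dimensional. If $p\notin H(\CC)$ it can be chosen with $E_{q_\halt}=0$ and $U$ of countably infinite dimension.
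\end{enumerate}
\end{lemm}
\begin{proof}
Write $\delta_j$ for the $j$-th standard basis vector of $\Z^k$.

(i) Choose $v\ne0$ in the image of $e$, and put $v_n=x_1^{n_1}\cdots x_k^{n_k}v$ for $n\in\N^k$. Then $y_jv=0$ for all $j$, and $hv_n=n_1v_n$. We claim that every configuration $(q,n)$ of the run in characteristic $p$ satisfies
\begin{equation}\label{eq:invariant}
E_qv_n=v_n,\qquad y_jx_j^av=x_j^{a-1}v\quad\text{for all $j$ and all }1\le a\le n_j.
\end{equation}
By the commutation relations, the second part implies the following for every $m\le n$ (componentwise): $y_jv_m=v_{m-\delta_j}$ if $m_j>0$, and $y_jv_m=0$ if $m_j=0$.

The claim holds for $(q_0,0)$. Assume it for $(q,n)$, and apply the two equations of $q$ to $v_n$.

For $\mathsf{inc}(j,q')$, the second equation shows that $E_{q'}$ fixes $v_{n+\delta_j}$. The first gives $y_jx_jv_n=v_n$. Applying $\prod_{i\ne j}y_i^{n_i}$ to this yields $y_jx_j^{n_j+1}v=x_j^{n_j}v$, as required.

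For $\mathsf{dec}(j,q',q'')$ with $n_j=0$ we have $y_jv_n=0$, so $E_{q'}$ fixes $v_n$ by the first equation. If $n_j>0$, then $E_{q''}$ fixes $y_jv_n=v_{n-\delta_j}$ by the second.

For $\mathsf{test}(q',q'')$ with $n_1=0$ in $\F$ we have $hv_n=0$, so $E_{q'}$ fixes $v_n$ by the first equation. Otherwise $hv_n$ is a nonzero scalar times $v_n$, so $E_{q''}$ fixes $v_n$ by the second. This proves \eqref{eq:invariant}.

For each configuration $(q,n)$ of the run we have $y_1^{n_1}\cdots y_k^{n_k}v_n=v\ne0$. So $v_n\neq0$ and $E_q\ne0$, which settles the halting case. Also, $y_j$ maps $x_j^{n_j}v\mapsto\dots\mapsto x_jv\mapsto v\mapsto0$, so these $n_j+1$ vectors are independent. If the run does not halt, the counter values are unbounded and $U$ is infinite-dimensional.

(ii) Let $N\le\infty$ be the supremum of the counter values in the run; it is finite exactly when the run halts. Let $U$ have basis $u_n$, for $n\in\N^k$ with all $n_j\le N$, and put $u_n=0$ for all other $n\in\Z^k$. On basis vectors define
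\[x_ju_n=u_{n+\delta_j},\qquad y_ju_n=u_{n-\delta_j},\qquad hu_n=n_1u_n.\]
Let $gu_n=n_1^{-1}u_n$ if $n_1\ne0$ in $\F$, and $gu_n=0$ otherwise. Let $e$ be the coordinate projection onto $u_0$. Let $E_q$ be the coordinate projection onto the span of those $u_n$ for which $(q,n)$ occurs in the run.

The first group of equations is immediate. The operator $1-x_jy_j$ projects onto the $u_n$ with $n_j=0$, and $1-gh$ projects onto those with $n_1=0$ in $\F$. So the equations of a state $q$ hold because the successor of each configuration $(q,n)$ of the run again belongs to the run. If the run does not halt then $E_{q_\halt}=0$.
\end{proof}

\section{Multilinear characteristic sets}\label{sec:ml}

\begin{theorem}\label{thm:ml}
From a machine $\CC$ one can compute a system $\PP$ with $\chi(\PP)=(\emptyset,H(\CC),\emptyset)$.
\end{theorem}

The matrix $e$ in Lemma~\ref{lem:machine} may have very small rank, so we cannot force $e\ne0$ by asking for an inverse. Instead we use equations which have no exact matrix solution but can be solved up to errors of rank one, and let $e$ absorb the errors.

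Given a system $\RR$ with a distinguished variable $e$, let $\RR^\flat$ be obtained by adding new variables $b,s,s',w,z,f_1,\dots,f_4,\alpha,\beta$ and the equations
\begin{gather}
ss'=1,\qquad sb-b^2s=f_1ef_2,\qquad zb^2=b^2z,\qquad w(zb-bz)-1=f_3ef_4,\label{eq:flat}\\
\alpha^2=0,\qquad\alpha\beta+\beta\alpha=1.\label{eq:units}
\end{gather}

\begin{lemm}\label{lem:flat}
The system $\RR^\flat$ has no solution in a division ring. It has a solution in matrices over a field $\F$ if and only if $\RR$ has one with $e\ne0$.
\end{lemm}
\begin{proof}
In a division ring, \eqref{eq:units} gives $\alpha=0$ and then $0=1$.

Suppose a matrix solution of $\RR^\flat$ has $e=0$. Then $b$ and $b^2$ are similar, so their centralizers have equal dimension. The centralizer of $b$ is contained in that of $b^2$, so the two coincide. Hence $zb=bz$, contradicting the last equation of \eqref{eq:flat}.

Conversely, take a solution of $\RR$ in $M_c(\F)$ with $e\ne0$. The direct sum of two copies is a solution in $M_{2c}(\F)$, where \eqref{eq:units} is solved by the two off-diagonal block matrix units. Let $u_0,\dots,u_{2c-1}$ be a basis of $\F^{2c}$, and put $u_i=0$ for $i\geq 2c$. Define
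\[bu_i=u_{i+1}\quad(0\le i<2c),\qquad su_i=u_{2i},\quad su_{c+i}=u_{2i+1}\quad(0\le i<c).\]
Then $s$ is invertible, and $sb-b^2s$ vanishes on every basis vector except $u_{c-1}$.

Let $z$ be the coordinate projection onto the $u_i$ with $i$ even. It commutes with $b^2$, and $(zb-bz)u_i=(-1)^{i+1}u_{i+1}$. Put $wu_0=0$ and $wu_i=(-1)^iu_{i-1}$ for $0<i<2c$. Then $w(zb-bz)-1$ vanishes on every basis vector except $u_{2c-1}$. Since $e\neq0$, each matrix of rank at most one has the form $fef'$. So \eqref{eq:flat} can be satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ml}]
Take $\PP=\RR_\CC^\flat$. By Lemma~\ref{lem:machine}, $\RR_\CC$ has a matrix solution with $e\ne0$ in characteristic $p$ if and only if $p\in H(\CC)$. Now apply Lemma~\ref{lem:flat}.
\end{proof}

\section{Skew-linear characteristic sets}\label{sec:sk}

\begin{theorem}\label{thm:sk}
There are division rings $D_p$ of characteristic $p$, for $p\in\Pri_0$, with the following property. From a machine $\CC$ one can compute a system $\PP$ with
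\[\chi(\PP)=(\emptyset,\emptyset,\Pri_0\setminus H(\CC)),\]
which has a solution in $D_p$ for each $p\notin H(\CC)$.
\end{theorem}

The solutions in Lemma~\ref{lem:machine} are full of zero divisors. We will therefore let them act on a division ring by sums of conjugations, rather than embed them in one.

\subsection{The division rings}
We use two classical facts \cite[Sections~6 and~14]{Lam01}. First, every free group has a total order invariant under left and right multiplication. The same then holds for a direct product of two free groups, ordered lexicographically. Second, let a group $G$ with such an order act on a field $K$ by automorphisms. By the Mal'cev--Neumann theorem, the series $\sum_{\gamma\in G}\lambda_\gamma\gamma$ with $\lambda_\gamma\in K$ and well-ordered support form a division ring $K((G))$, in which $\gamma\lambda\gamma^{-1}=\gamma(\lambda)$ for $\lambda\in K$.

Fix an $\F_p$-vector space $U_p$ of countably infinite dimension, and let $A=M_2(\End(U_p))$. Let $F$ be the free group with one generator $\gamma_u$ for each unit $u$ of $A$. The group $G=F\times F$ acts linearly on $A$: the element $(\gamma_u,1)$ acts by $m\mapsto um$, and $(1,\gamma_u)$ acts by $m\mapsto mu^{-1}$.

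Let $K$ be the field of fractions of the symmetric algebra of the $\F_p$-vector space $A$. Write $m\mapsto[m]$ for the linear embedding $A\to K$ onto the elements of degree one. The action of $G$ extends to $K$, and we set $D_p=K((G))$.

\subsection{Transferring a system to a division ring}
Let $\RR$ be a system in variables $X_1,\dots,X_n$, one of which is $e$, with equations written as $f=0$. Let $\Sigma=\{Y_1,Z_1,\dots,Y_n,Z_n\}$. For a polynomial $f$ in the $X_i$, put
\[\tilde f=f(Y_1+Z_1,\dots,Y_n+Z_n)\in\Z\langle\Sigma\rangle.\]

The system $\RR^\sharp$ has variables $v,v'$, and $a_s,a_s',b_s,b_s'$ for $s\in\Sigma$. For an expression $d$ in these variables write
\[s\cdot d=a_sda_s',\qquad d\cdot s=b_s'db_s,\]
and extend these operations to a left and a right action of $\Z\langle\Sigma\rangle$. The equations of $\RR^\sharp$ state that:
\begin{enumerate}
\item $a_s'$ and $b_s'$ are two-sided inverses of $a_s$ and $b_s$, and $a_sb_{r}=b_{r}a_s$ for all $r,s\in\Sigma$;
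\item $s\cdot v=v\cdot s$ for all $s\in\Sigma$;
\item $\tilde f\cdot v=0$ for each equation $f=0$ of $\RR$;
\item $(\tilde e\cdot v)v'=1$.
\end{enumerate}

\begin{lemm}\label{lem:sharp}
\leavevmode
\begin{enumerate}[(i)]
\item If $\RR^\sharp$ has a solution in a nonzero algebra $B$ over a field $\F$, then $\RR$ has a solution with $e\ne0$ in $\End(U)$ for some $\F$-subspace $U\subseteq B$.
\item If $\RR$ has a solution with $e\ne0$ in $\End(U_p)$, then $\RR^\sharp$ has a solution in $D_p$.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) By (1) the left and right actions commute, so $B$ is a bimodule over $\F\langle\Sigma\rangle$. By (2) and induction on the length of words, $\rho\cdot v=v\cdot\rho$ for all $\rho\in\F\langle\Sigma\rangle$. Put $U=\F\langle\Sigma\rangle\cdot v$, and let $X_i$ act on $U$ as $Y_i+Z_i$ from the left. For an equation $f=0$ of $\RR$, (3) gives
\[\tilde f\cdot(\rho\cdot v)=\tilde f\cdot(v\cdot\rho)=(\tilde f\cdot v)\cdot\rho=0.\]
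So these operators solve $\RR$, and $e\neq0$ by (4).

(ii) Let $(x_i)$ be the given solution. The matrices
\[\bar Y_i=\begin{bmatrix}x_i&1\\1&0\end{bmatrix},\qquad \bar Z_i=\begin{bmatrix}0&-1\\-1&x_i\end{bmatrix}\]
are units of $A$, and their sum is $\operatorname{diag}(x_i,x_i)$. For $s\in\Sigma$ put $a_s=(\gamma_{\bar s},1)$ and $b_s=(1,\gamma_{\bar s})$, and let $a_s',b_s'$ be their inverses. Then (1) holds, and for $m\in A$ we have
\[s\cdot[m]=[\bar sm],\qquad [m]\cdot s=[m\bar s].\]
Take $v=[1_A]$. Then (2) holds, and $\tilde f\cdot v=[\operatorname{diag}(f(x),f(x))]$ for every polynomial $f$. This gives (3). It also shows that $\tilde e\cdot v\ne0$, so we can take $v'$ to be its inverse in $D_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sk}]
Let $\RR$ be $\RR_\CC$ with the added equation $E_{q_\halt}=0$, and take $\PP=\RR^\sharp$. If $p\notin H(\CC)$, then $\PP$ has a solution in $D_p$ by Lemmas~\ref{lem:machine}(ii) and~\ref{lem:sharp}(ii).

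Conversely, suppose $\PP$ has a solution in a nonzero algebra $B$ over a field of characteristic~$p$. Lemma~\ref{lem:sharp}(i) gives a solution of $\RR_\CC$ on a subspace of $B$, with $e\ne0$ and $E_{q_\halt}=0$. By Lemma~\ref{lem:machine}(i), $p\notin H(\CC)$ and $B$ is infinite-dimensional. Hence $\chs(\PP)=\Pri_0\setminus H(\CC)$, and $\chm(\PP)=\chl(\PP)=\emptyset$.
\end{proof}

\section{The classification and its consequences}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We need a way to form unions of characteristic sets.

\begin{lemm}\label{lem:union}
For any systems $\PP_1,\PP_2$ there is a system $\PP_1\vee\PP_2$ each of whose three characteristic sets is the union of the corresponding sets of $\PP_1$ and $\PP_2$.
\end{lemm}
\begin{proof}
Take the variables of the two systems to be disjoint, and add a variable $\varepsilon$. Require that $\varepsilon^2=\varepsilon$ and that $\varepsilon$ commutes with all variables. Impose $\varepsilon f=0$ for each equation $f=0$ of $\PP_1$, and $(1-\varepsilon)f=0$ for each equation $f=0$ of $\PP_2$.

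A solution of either system extends to the new one, with $\varepsilon=1$ or $\varepsilon=0$. Conversely, in a division ring $\varepsilon$ must be $1$ or $0$, which gives a solution of $\PP_1$ or $\PP_2$. In $M_c(\F)$, the image and kernel of $\varepsilon$ are invariant under all variables, and at least one of them is nonzero. Restricting to it gives a matrix solution of $\PP_1$ or $\PP_2$.
\end{proof}

Necessity in Theorem~\ref{thm:main} is Lemma~\ref{lem:necessary}. For sufficiency, let $L,S,T$ satisfy (a)--(d).

For any set $C\subseteq\Pri_0$ of the kind described in (a), define a system $\mathcal{Q}_C$ as follows. If $C$ is finite, its one equation is $\prod_{p\in C}p=0$. If $C$ is cofinite, its one equation is $(\prod_{p\notin C}p)X=1$, with a new variable $X$. Empty products are $1$. This system is solvable in a nonzero algebra over a field of characteristic $p$ if and only if $p\in C$. So $\chi(\mathcal{Q}_C)=(C,C,C)$, and adding $\mathcal{Q}_C$ to a system intersects each of its characteristic sets with $C$.

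There is a system $\PP_S$ with $\chi(\PP_S)=(\emptyset,S,\emptyset)$. If $0\notin S$, this follows from Lemma~\ref{lem:minsky} and Theorem~\ref{thm:ml}. If $0\in S$ then $S$ is cofinite; apply Theorem~\ref{thm:ml} to a machine which always halts, and add $\mathcal{Q}_S$.

There is also a system $\PP_T$ with $\chi(\PP_T)=(\emptyset,\emptyset,T)$. If $0\in T$, apply Lemma~\ref{lem:minsky} to $\Pri_0\setminus T$ and use Theorem~\ref{thm:sk}. If $0\notin T$ then $T$ is finite; apply Theorem~\ref{thm:sk} to a machine which never halts, and add $\mathcal{Q}_T$.

Now let $\PP=(\mathcal{Q}_L\vee\PP_S)\vee\PP_T$. By Theorem~\ref{thm:VS}, Lemma~\ref{lem:union}, and (d),
\[\chi(M_\PP)=\chi(\PP)=(L,\,L\cup S,\,L\cup T)=(L,S,T).\]
This completes the proof.\qed

\subsection{Consequences}
Decidable sets of primes can be prescribed freely. For example, some matroid is multilinear exactly in the characteristics $p\equiv1\pmod4$, and skew-linear exactly in characteristic $0$ and the characteristics $p\equiv3\pmod 4$. Undecidable sets give the following.

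\begin{coro}
There is a matroid $M$ of rank $3$ for which both of these problems are undecidable:
\begin{enumerate}
\item Given a prime $p$, decide whether $M$ is skew-linear in characteristic $p$.
\item Given a prime $p$, decide whether $M$ is multilinear in characteristic $p$.
\end{enumerate}
Moreover, no computable function of $p$ bounds the least order of a multilinear representation of $M$ in characteristic $p$, for all $p\in\chm(M)$.
\end{coro}
\begin{proof}
Let $W\subseteq\Pri$ be recursively enumerable and undecidable, and apply Theorem~\ref{thm:main} to $(\emptyset,W,\Pri_0\setminus W)$. Multilinearity of a given order in a given characteristic is decidable, as in Lemma~\ref{lem:necessary}. So a computable bound on the order would make $W$ decidable.
\end{proof}

Since the constructions are effective, they also recover the known undecidability theorems in which the matroid is the input. For a machine without $\mathsf{test}$ instructions, $H(\CC)$ is either $\Pri_0$ or $\emptyset$, and it is undecidable which. The matroid given by Theorems~\ref{thm:sk} and~\ref{thm:VS} is not skew-linear in the first case. In the second it is representable over $D_p((t^{-1}))$ for every $p$. This yields all parts of \cite[Theorem~4.1]{KPY23}, including the statement about a fixed division ring. Using Theorem~\ref{thm:ml} instead yields the undecidability of multilinearity \cite{KY22}.

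\end{document}
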